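\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\B{{\mathbb B}}
\def\d{{\mathrm d}}
\def\e{{\mathrm e}}
\def\ii{{\mathrm i}}
\def\eps{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On the spherical model with arbitrary couplings and fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spherical model is solved in the microcanonical ensemble for every coupling matrix, every site-dependent magnetic field, and every number $N\geqslant3$ of degrees of freedom. The density of states is a fractional integral of an explicit algebraic function. All of its nonanalyticities are determined, with location, exponent, and amplitude, and without any nondegeneracy assumption. They fall into three families. Two of these are accompanied by a topology change in state space, and the third is not. For bounded couplings and fields, a one-parameter variational formula gives the volume entropy density up to $O(N^{-1}\ln N)$, uniformly in the model. As a consequence, the partial equivalence of ensembles known from the zero-field mean-field model is the only way in which ensemble equivalence can fail in this class.
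\end{abstract}

\section{Introduction}

How much of the exact microcanonical solution of the mean-field spherical model is owed to the mean-field assumption? Kastner and Schnetz \cite{KS} computed the density of states of that model for all $N$. They found a nonanalytic finite-system entropy, traced the nonanalyticity to a topology change, and observed partial equivalence of ensembles. Their calculation uses the fact that the energy is a function of the magnetization alone. In this article the couplings and the fields are left arbitrary, with the following results.
\begin{enumerate}
\item The density of states is obtained exactly (section \ref{sec:mic}). Without a field, this is the problem of the distribution of a quadratic form on a sphere, which goes back to von Neumann \cite{vN} and has been studied in detail \cite{ST,Hillier}. In a field, the closed finite-$N$ solution known to us is the mean-field one \cite{KS}. For the nearest-neighbor model, the microcanonical calculations of Refs.\ \cite{Behringer,Kastner} are asymptotic in $N$.
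\item All nonanalyticities of the finite-system entropy are classified (section \ref{sec:nonan}). The general theorem of Kastner, Schnetz, and Schreiber \cite{KSS} gives the contribution of a single nondegenerate stationary point (see also \cite{Mulholland}). Our result includes degenerate and non-isolated stationary points, which are common in lattice models, and it shows that no cancellations occur.
\item We decide exactly which nonanalyticities come with a topology change (section \ref{sec:top}). Along the way we obtain the homotopy types that were left open for the lattice model in a field in Ref.\ \cite{RRS}.
\item The volume of state space below a given energy is determined up to a power of $N$, uniformly in the couplings and fields. This yields a necessary and sufficient condition for ensemble equivalence (section \ref{sec:ens}).
\end{enumerate}
All four results come from one function: the Lagrange multiplier of the spherical constraint, regarded as a function of a complex energy.

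\section{Spherical model and its Lagrange multiplier}
\label{sec:model}

The spherical model of Berlin and Kac \cite{BK} has the Hamiltonian function
\begin{equation}
H(\sigma)=-\frac12\sum_{i,j=1}^N J_{ij}\sigma_i\sigma_j-\sum_{i=1}^N h_i\sigma_i,\qquad \sum_{i=1}^N\sigma_i^2=N .
\end{equation}
Here $J$ is any real symmetric matrix and $h\in\R^N$. We assume only that $N\geqslant3$ and that $H$ is not constant on the sphere. With $x=\sigma/\sqrt N$, $A=-J$, and $b=h/\sqrt N$, the energy density is
\begin{equation}
u(x)=\tfrac12\,x\cdot Ax-b\cdot x,\qquad x\in\S^{N-1},
\end{equation}
and its range is denoted by $[\eps_{\min},\eps_{\max}]$. Angular brackets stand for the normalized average over $\S^{N-1}$. As in \cite{KS}, the density of states and the entropy density are
\begin{equation}
\Omega_N(\eps)=\langle\delta(H-N\eps)\rangle,\qquad s_N(\eps)=N^{-1}\ln\Omega_N(\eps).
\end{equation}
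Thus $\rho=N\Omega_N$ is the probability density of $u$.

We work in an orthonormal eigenbasis of $A$, with eigenvalues $a_1\leqslant\dots\leqslant a_N$, and define
\begin{equation}\label{defs}
P(z)=\prod_{i=1}^N(a_i-z),\qquad y_i(z)=\frac{b_i}{a_i-z},\qquad
\varphi(z)=\frac z2+\frac12\sum_{i=1}^N\frac{b_i^2}{z-a_i}.
\end{equation}
If $b_i=0$, then $y_i$ and the corresponding term of $\varphi$ are zero for all $z$. The poles of $\varphi$ are therefore the eigenvalues to which the field couples. Away from them, $2\varphi'=1-\sum_iy_i^2$, and completing the square on the sphere gives
\begin{equation}\label{square}
u(x)=\varphi(z)+\tfrac12\,(x-y(z))\cdot(A-z)(x-y(z)).
\end{equation}

We need the inverse of $\varphi$. If $\varphi$ has $r$ finite poles, then $\varphi(z)=w$ is equivalent to a monic polynomial equation of degree $r+1$. For $\im w>0$ no root is real, so the number of roots in the upper half-plane does not depend on $w$. As $w\to\ii\infty$, one root behaves like $2w$. The other $r$ approach the poles from below, because the residues are positive. Hence there is exactly one root
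\begin{equation}
z=\omega(w),\qquad \im\omega(w)>0,
\end{equation}
and it is simple. The function $\omega$ is holomorphic, algebraic, and locally bounded, so it extends continuously to real $w$. Up to scaling, it is the subordination function of free convolution with a semicircle law, for which these properties are due to Biane \cite{Biane}.

Let $\eps$ be real and $z_0=\omega(\eps)$. If $z_0$ is not real, then
\begin{equation}\label{nonreal}
\sum_i|y_i(z_0)|^2=1\qquad\text{and}\qquad\varphi'(z_0)\neq0 .
\end{equation}
The first statement follows from $2\im\varphi(z)=(1-\sum_i|y_i(z)|^2)\im z$. The second holds because otherwise two roots would lie in the upper half-plane for $w$ close to $\eps$.

Next, let $z_0$ be any real point that is not a pole, and write
\begin{equation}\label{kc}
\varphi(z)-\varphi(z_0)=c\,(z-z_0)^k+\dotsb,\qquad c\neq0 .
\end{equation}
For $w=\varphi(z_0)+\ii\tau$ with small $\tau>0$, one of the $k$ roots near $z_0$ lies in the upper half-plane, unless $k=1$ and $c<0$. Therefore
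\begin{equation}\label{real}
\omega(\varphi(z_0))=z_0\quad\Longleftrightarrow\quad\varphi'(z_0)\geqslant0\quad\Longleftrightarrow\quad|y(z_0)|\leqslant1 .
\end{equation}
For $b=0$ we have $k=1$. For $b\neq0$ we have $\varphi'''=-3\sum_ib_i^2(z-a_i)^{-4}<0$. So $k\leqslant3$ in all cases, and $c<0$ if $k=3$.

The stationary points of $u$ on the sphere solve $(A-z_0)x=b$ with a real multiplier $z_0$, which cannot be a pole (see Forsythe and Golub \cite{FG} for this problem). They are given by
\begin{equation}\label{stat}
x=y(z_0)+v,\qquad v\in\ker(A-z_0),\qquad |v|^2=2\varphi'(z_0),
\end{equation}
and by \eqref{square} their energy is $\eps_0=\varphi(z_0)$. By \eqref{real}, $z_0=\omega(\eps_0)$, so all stationary points of a given energy share the same multiplier.

Let $m\geqslant0$ be the multiplicity of $z_0$ as an eigenvalue of $A$. We have shown that \emph{$\eps_0$ is a stationary value of $u$ if and only if $z_0=\omega(\eps_0)$ is real and $(k,m)\neq(1,0)$.} The stationary points then form a sphere $\S^{m-1}$ if $k=1$, and a single point if $k\geqslant2$. There are at most $2r+(N-r)\leqslant2N$ stationary values. All other real energies are called regular.

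\section{Microcanonical solution}
\label{sec:mic}

The average of one particular power of the energy can be computed in closed form. Take a real $z<a_1$ with $|y|<1$, where $y=y(z)$. The point $y$ lies inside the sphere, and we use it as the origin of polar coordinates,
\begin{equation}\label{polar}
x=y+r(n)\,n,\qquad n\in\S^{N-1},\quad r(n)>0 .
\end{equation}
The numbers $r_+=r(n)$ and $-r_-=-r(-n)$ are the roots of $r^2+2r\,y\cdot n+|y|^2-1$. Hence $r_+r_-=1-|y|^2$ and $x\cdot n=(r_++r_-)/2$. The surface element is $r_+^{N-1}\d n/(x\cdot n)$, and \eqref{square} becomes
\begin{equation}\label{cone}
2u(x)-2\varphi(z)=r_+^2\;n\cdot(A-z)n .
\end{equation}
It follows that
\[
\big\langle[2u-2\varphi(z)]^{-N/2}\big\rangle=\Big\langle\frac{2}{r_+(r_++r_-)}\,[n\cdot(A-z)n]^{-N/2}\Big\rangle_n .
\]
Symmetrizing under $n\to-n$ replaces the first factor on the right by $1/(r_+r_-)$, which does not depend on $n$. (This pairing of the two ends of a chord is familiar from Malmheden's solution of the Dirichlet problem \cite{AKS}.) The remaining average is the volume of the ellipsoid $\{x\cdot(A-z)x\leqslant1\}$ divided by that of the unit ball, that is, $P(z)^{-1/2}$. Thus
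\begin{equation}\label{key}
\big\langle[2u-2\varphi(z)]^{-N/2}\big\rangle=\frac{P(z)^{-1/2}}{1-|y(z)|^2}.
\end{equation}

Now put $z=\omega(w)$ with $w$ large and negative, use $1-|y|^2=2/\omega'(w)$, and continue analytically to $\im w>0$. With the abbreviation $\nu=N/2-1$, this gives
\begin{equation}\label{F}
F(w):=\big\langle(u-w)^{-N/2}\big\rangle=2^{\nu}\,\omega'(w)\,P(\omega(w))^{-1/2}.
\end{equation}
Here and below, $P(z)^{-1/2}$ means $\prod_i(a_i-z)^{-1/2}$. All powers are principal, and negative real numbers are approached from below.

To recover $\rho$ from $F$ we use the beta integral
\begin{equation}\label{beta}
\e^{-\ii\pi\nu/2}\int_0^\infty\d\tau\,\tau^{\nu-1}(\xi-\ii\tau)^{-q}=\frac{\Gamma(\nu)\Gamma(q-\nu)}{\Gamma(q)}\,\xi^{\nu-q},
\end{equation}
valid for $q>\nu$, $\im\xi\leqslant0$, and $\xi\neq0$. Setting $q=\nu+1$ and $\xi=u-w$ and averaging, we find the Stieltjes transform of $\rho$,
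\begin{equation}\label{G}
G(w):=\big\langle(u-w)^{-1}\big\rangle=\nu\,\e^{-\ii\pi\nu/2}\int_0^\infty\d\tau\,\tau^{\nu-1}F(w+\ii\tau).
\end{equation}
At a regular energy $\eps$, section \ref{sec:model} shows that neither $\varphi'$ nor $P$ vanishes at $\omega(\eps)$. So $F$ continues analytically across $\eps$, and by \eqref{G} so does $G$. There, $\rho=\pi^{-1}\im G$ is real-analytic. We substitute $z=\omega(\eps+\ii\tau)$ in \eqref{G}, and note that $G^{(\nu)}=\nu!\,F$ for integer $\nu$. This proves the following.

\begin{theorem}\label{thm:sol}
For all $J$, $h$, and $N\geqslant3$, the density of states is real-analytic at every regular energy $\eps$, and
\begin{equation}\label{solution}
\Omega_N(\eps)=\frac{N-2}{\pi N}\,\im\int_{\infty}^{\omega(\eps)}\d z\;\frac{[2\eps-2\varphi(z)]^{(N-4)/2}}{\prod_{i=1}^N(a_i-z)^{1/2}} .
\end{equation}
The path is $z=\omega(\eps+\ii\tau)$, with $\tau$ decreasing from $\infty$ to $0$. For even $N$,
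\begin{equation}\label{even}
\frac{\d^{N/2-1}\Omega_N}{\d\eps^{N/2-1}}=\frac{2^{N/2-1}\Gamma(N/2)}{\pi N}\,\im\frac{\omega'(\eps)}{\prod_{i=1}^N(a_i-\omega(\eps))^{1/2}} .
\end{equation}
\end{theorem}

For $h=0$ one has $\omega(w)=2w$. Then \eqref{even} is von Neumann's formula \cite{vN}, and \eqref{F} is a case of the Cifarelli--Regazzini identity \cite{CR}. The effect of a field is thus nothing but a change of variables, which replaces the differential $P(2w)^{-1/2}\d(2w)$ by $P(\omega)^{-1/2}\d\omega$. The differential $P(z)^{-1/2}\d z$ itself is known from the contour integral for the canonical partition function \cite{BK}, and one-dimensional contour integrals for the large-$N$ density of states at fixed magnetization appear in \cite{Kastner}.

For a translation-invariant ferromagnet in a homogeneous field $h_i=h$, the vector $b$ is an eigenvector with eigenvalue $a_1$, and
\begin{equation}\label{uniform}
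\omega(w)=w+\frac{a_1}2+\sqrt{\Big(w-\frac{a_1}2\Big)^2-h^2},
\end{equation}
where the root behaves like $w$ at infinity. Equations \eqref{solution} and \eqref{uniform} solve the nearest-neighbor model in a field on a periodic hypercubic lattice of any size and dimension. The model of Ref.\ \cite{KS} is the case $a_1=-1$, $a_2=\dots=a_N=0$.

\section{Nonanalyticities of the finite-system entropy}
\label{sec:nonan}

Let $\eps_0$ be a stationary value, with $z_0$, $k$, $c$, and $m$ as in section \ref{sec:model}. Let $p$ be the number of eigenvalues below $z_0$, counted with multiplicity, and let $\Delta=\prod_{a_i\neq z_0}|a_i-z_0|$. Put $j=0$ if $\varphi$ is increasing immediately to the left of $z_0$, and $j=1$ otherwise. We define
\begin{equation}\label{data}
\kappa=\frac{2-m}{2k},\qquad \alpha=\frac{N-4}{2}+\kappa,\qquad\theta=\pi\Big(\frac p2-j\kappa\Big),\qquad
B=\frac{2^{\nu}\,\Gamma(N/2)}{\pi k\,\Gamma(1-\kappa)\sqrt\Delta\,|c|^{\kappa}} .
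\end{equation}
Since $(k,m)\neq(1,0)$, we have $\kappa<1$ and hence $B>0$. Since $u$ is not constant, we have $m\leqslant N-1$ and hence $\alpha\geqslant-\frac12$.

Write $\xi=\eps_0-w$, with $-\pi\leqslant\arg\xi\leqslant0$. Inverting \eqref{kc} and selecting the branch with $\im\omega\geqslant0$ gives a convergent series in $\xi^{1/k}$,
\[
z_0-\omega(w)=\e^{-\ii\pi j/k}\,(\xi/|c|)^{1/k}\big[1+O(\xi^{1/k})\big].
\]
To leading order, $\omega'=(z_0-\omega)/(k\xi)$ and $P(\omega)^{-1/2}=\e^{\ii\pi p/2}\Delta^{-1/2}(z_0-\omega)^{-m/2}$. The exact formula \eqref{F} therefore yields
\begin{equation}\label{Fsing}
F(w)=\frac{2^\nu\,\e^{\ii\theta}}{k\sqrt\Delta\,|c|^\kappa}\;\xi^{\kappa-1}\big[1+O(\xi^{1/k})\big].
\end{equation}
The bracket is again a convergent series, so it may be differentiated termwise.

We now differentiate \eqref{G} $\ell$ times, with $\ell=\lfloor\alpha\rfloor+1$, and split the integral at a small fixed $\tau_0$. The part $\tau>\tau_0$ stays bounded as $\xi\to0$, because $|F^{(\ell)}(w)|\leqslant\mathrm{const}\,(\im w)^{-\nu-1-\ell}$ by the definition of $F$. In the part $\tau<\tau_0$ we insert \eqref{Fsing}. Since $|\xi-\ii\tau|\geqslant(|\xi|+\tau)/\sqrt2$, the correction terms contribute $O(|\xi|^{\alpha-\ell+t})$ for any $0<t<\min\{1/k,\ell-\alpha\}$. The integral of the leading term can be extended to $\tau=\infty$ with a bounded error, and it is then given by \eqref{beta} with $q=\ell+1-\kappa$. The outcome is
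\begin{equation}\label{Gsing}
G^{(\ell)}(w)=\pi B\,\Gamma(\ell-\alpha)\,\e^{\ii\theta}\,\xi^{\alpha-\ell}\big[1+O(|\xi|^t)\big],
\end{equation}
uniformly up to the real axis.

If $\alpha$ is not an integer, \eqref{Gsing} is integrable at $\xi=0$, and all lower derivatives of $G$ are continuous there. If $\alpha$ is an integer, one integration gives
\[
G^{(\alpha)}(w)=-\pi B\,\e^{\ii\theta}\ln\xi+\mathrm{const}+o(1),
\]
and again all lower derivatives are continuous. On the real axis, $w=\eps_0+\delta$, we have $\xi=|\delta|\,\e^{-\ii\pi\Theta(\delta)}$, where $\Theta$ is the Heaviside function. Taking imaginary parts proves the main result.

\begin{theorem}\label{thm:sing}
For all $J$, $h$, and $N\geqslant3$, the density of states is nonanalytic precisely at the stationary values of $u$. At such a value $\eps_0$, its first discontinuous derivative has the order
\begin{equation}\label{lambda}
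\lambda=\lceil\alpha\rceil=\left\lceil\frac{N-4}{2}+\frac{2-m}{2k}\right\rceil .
\end{equation}
As $\delta\to0$,
\begin{equation}\label{nonint}
N\Omega_N^{(\lambda)}(\eps_0+\delta)=B\,\Gamma(\lambda-\alpha)\,|\delta|^{\alpha-\lambda}\Big\{\sin\big[\theta+\pi(\lambda-\alpha)\Theta(\delta)\big]+o(1)\Big\}
\end{equation}
if $\alpha$ is not an integer, and
\begin{equation}\label{int}
N\Omega_N^{(\lambda)}(\eps_0+\delta)=B\big[\pi\cos\theta\;\Theta(\delta)-\sin\theta\,\ln|\delta|\big]+\mathrm{const}+o(1)
\end{equation}
if $\alpha$ is an integer.
\end{theorem}

These singular terms cannot vanish. In \eqref{nonint}, the two arguments of the sine differ by an angle strictly between $0$ and $\pi$. In \eqref{int}, $\sin\theta$ and $\cos\theta$ are not both zero.

In the interior of the energy range, the same order $\lambda$ applies to $s_N$. Indeed, an interior level set separates the sphere. The stationary set \eqref{stat} could do so only for $k=1$ and $m=N-1$, but then $A-z_0$ is semidefinite and $\eps_0$ is an endpoint of the range by \eqref{square}. So every interior level set contains nonstationary points, and the coarea formula bounds $\Omega_N$ away from zero in its vicinity.

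The mean-field model with $0<|h|<1$ provides a check. At $\eps_0=|h|-\frac12$ one finds $(k,m)=(2,0)$, so that $\lambda=\lfloor(N-2)/2\rfloor$. At $\eps_0=h^2/2$ one finds $(k,m)=(1,N-1)$, $\theta=\pi/2$, and $c=(1-h^2)/2$, so that
\[
N\Omega_N(\eps_0+\delta)\sim\frac{\Gamma(N/2)}{\Gamma((N-1)/2)}\sqrt{\frac{2}{\pi|\delta|}}\;(1-h^2)^{(N-3)/2}\qquad(\delta\uparrow0).
\]
Both statements agree with Ref.\ \cite{KS}. More generally, $(k,m)=(2,0)$ gives the exponent $(N-3)/2$ of a nondegenerate stationary point on an $(N-1)$-dimensional manifold \cite{KSS}.

Kastner and Schnetz expected that some models would have a $\lambda$ of order 1. For spherical models, \eqref{lambda} shows when this happens. If $k\geqslant2$, then $\alpha\geqslant(N-6)/4$. So $\lambda$ stays bounded as $N\to\infty$ if and only if eventually $k=1$ and the rank $N-m$ of $A-z_0$ is bounded. For example, if $h=0$ and $J$ is indefinite of rank two, then $\Omega_N$ diverges logarithmically at the interior energy $\eps=0$ for every $N$.

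\section{Topology of state space submanifolds}
\label{sec:top}

The topological approach to phase transitions \cite{CPC} studies the sets
\[
M_\eps=\{x\in\S^{N-1}\,|\,u(x)\leqslant\eps\},\qquad\Sigma_\eps=\{x\in\S^{N-1}\,|\,u(x)=\eps\}.
\]
For the lattice model, Risau-Gusman, Ribeiro-Teixeira, and Stariolo \cite{RRS} found the homotopy type of $M_\eps$ at zero field, and at low energies in a homogeneous field. Each $\Sigma_\eps$ is an intersection of two quadrics, and the possible types of such intersections are known \cite{GL}. We give a direct derivation, which shows how $\omega(\eps)$ selects the type. Let $\eps$ be regular and $z=\omega(\eps)$.

Suppose first that $z$ is real. Then $|y(z)|<1$ and $A-z$ is invertible, with $p$ negative eigenvalues, say. The map \eqref{polar} is a diffeomorphism of the sphere. By \eqref{cone}, which holds here as well, it identifies $M_\eps$ with $\{n\,|\,n\cdot(A-z)n\leqslant0\}$. After a rescaling of the axes we obtain
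\begin{equation}\label{topreal}
M_\eps\cong\S^{p-1}\times\B^{N-p},\qquad\Sigma_\eps\cong\S^{p-1}\times\S^{N-p-1}.
\end{equation}
Here $\B^n$ is the closed $n$-ball, $\S^{-1}=\varnothing$, and $\cong$ denotes homeomorphism.

Suppose now that $z$ is not real. On $\R^{N+1}$ consider the quadratic forms
\[
L=|x|^2-x_0^2,\qquad Q=x\cdot Ax-2x_0\,b\cdot x-2\eps x_0^2,
\]
and extend their bilinear forms to complex vectors. The sphere is the set of null lines of $L$, and on it $Q$ has the sign of $u-\eps$. The vector $v=(y(z),1)$ satisfies $Q(v,\cdot)=zL(v,\cdot)$. By \eqref{nonreal}, $L(v,\bar v)=0$ and $L(v,v)=-2\varphi'(z)\neq0$. Rescale $v$ such that $L(v,v)=-2$.

On the real plane of vectors $\re(\zeta v)$, $\zeta\in\mathbb C$, we then have $L=-\re\zeta^2$ and $Q=-\re(z\zeta^2)$. The $L$-orthogonal complement of this plane is also $Q$-orthogonal to it, and $L$ is positive definite there. With $L$-orthonormal coordinates $Y\in\R^{N-1}$ on the complement,
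\[
L=|Y|^2-\re\zeta^2,\qquad Q-(\re z)L=\im z\,\im\zeta^2+q(Y)
\]
for some quadratic form $q$. Each null line of $L$ contains exactly one point with $\zeta=1+\ii t$, $t\in\R$, and this point satisfies $t^2+|Y|^2=1$. On the meridian $Y=\sqrt{1-t^2}\,n$, where $n\in\S^{N-2}$, the condition $Q\leqslant0$ reads
\[
\frac{2t\,\im z}{1-t^2}\leqslant-q(n).
\]
The left-hand side increases from $-\infty$ to $\infty$ on $(-1,1)$. So $M_\eps$ is a cap $t\leqslant t_*(n)$ with a continuous function $t_*:\S^{N-2}\to(-1,1)$, and
\begin{equation}\label{topcomplex}
M_\eps\cong\B^{N-1},\qquad\Sigma_\eps\cong\S^{N-2}.
\end{equation}

It remains to compare the two sides of a stationary value. By \eqref{real}, $\omega(\eps)$ is real for $\eps$ near $\eps_0$ exactly when $\varphi(z)=\eps$ has a real solution near $z_0$ with $\varphi'(z)\geqslant0$. Reading this off from \eqref{kc}, we get the following table. Its last two columns give the homotopy type of $M_\eps$.
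\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
case & stationary set & $\alpha$ & below $\eps_0$ & above $\eps_0$\\
\hline
$k=1$, $m\geqslant1$ & $\S^{m-1}$ & $(N-m-2)/2$ & $\S^{p-1}$ & $\S^{p+m-1}$\\
$k=2$, $c<0$ & point & $(2N-m-6)/4$ & $\S^{p-1}$ & point\\
$k=2$, $c>0$ & point & $(2N-m-6)/4$ & point & $\S^{p+m-1}$\\
$k=3$ & point & $(3N-m-10)/6$ & point & point\\
\hline
\end{tabular}
\end{center}
A point and the spheres $\S^{-1},\S^0,\S^1,\dotsc$ have pairwise different homotopy types. Together with Theorem \ref{thm:sing}, this proves:

\begin{theorem}\label{thm:top}
At a regular energy, $M_\eps$ and $\Sigma_\eps$ are given by \eqref{topreal} if $\omega(\eps)$ is real, and by \eqref{topcomplex} otherwise. Every topology change of $M_\eps$ or $\Sigma_\eps$ is a nonanalytic point of $\Omega_N$. Conversely, at a nonanalytic point with $k\leqslant2$ the homotopy type of $M_\eps$ changes. At one with $k=3$, both $M_\eps$ and $\Sigma_\eps$ have the same topology on the two sides.
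\end{theorem}

Kastner and Schnetz considered the link between topology and finite-system analyticity to be generic. Theorem \ref{thm:top} confirms this for spherical models and identifies all exceptions. These do occur on ordinary lattices. Take unit nearest-neighbor couplings on a $d$-dimensional periodic hypercubic lattice of even side length, and apply a field of strength $2\sqrt2\,d$ to the even sublattice only. Then $b$ has the component $\sqrt2\,d$ along each of the uniform and staggered modes, whose eigenvalues are $\mp2d$. Hence
\[
\varphi(z)=\frac{z^3}{2(z^2-4d^2)},
\]
and $k=3$ at the interior energy $\eps_0=0$. For a ring of $N=6,10,14,\dotsc$ sites, $m=0$, and the entropy has a singularity with exponent $\alpha=N/2-5/3$. Yet the energy surface is a sphere $\S^{N-2}$ on both sides of it.

\section{Equivalence of statistical ensembles}
\label{sec:ens}

Since $\Omega_N$ can diverge at interior energies, uniform estimates have to be stated for the normalized volume $V_N(\eps)=\langle\Theta(\eps-u)\rangle$ of $M_\eps$. We compare it with
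\begin{equation}\label{W}
W_N(\eps)=\inf_{z<a_1}\frac{2\eps-2\varphi(z)}{P(z)^{1/N}} .
\end{equation}
Assume that
\begin{equation}\label{hyp}
\|A\|\leqslant K,\qquad|b|\leqslant K,\qquad\eps_{\min}+\eta\leqslant\eps\leqslant\eps_{\max},
\end{equation}
with $K,\eta>0$. The letter $C$ denotes positive constants that depend only on $K$ and $\eta$.

On $z<a_1$, the norm $|y(z)|$ is nondecreasing. Put $z_*=\sup\{z<a_1\,|\,|y(z)|<1\}$. By \eqref{square}, $\varphi\leqslant\eps_{\min}$ on $z<a_1$. By \eqref{stat}, $z_*$ is the multiplier of a stationary point. Hence
\begin{equation}\label{emin}
\eps_{\min}=\varphi(z_*)=\sup_{z<a_1}\varphi(z).
\end{equation}

For an upper bound on $V_N$, note that the quotient in \eqref{W} increases on $(z_*,a_1)$, so only $z<z_*$ matters. For such a $z$, apply Markov's inequality to \eqref{key} at the point $z'=z-1/N$:
\[
V_N(\eps)\leqslant\frac{[2\eps-2\varphi(z')]^{N/2}P(z')^{-1/2}}{1-|y(z')|^2}.
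\]
Here $P(z')\geqslant P(z)$. Because $\varphi'\leqslant\frac12$, we also have $\eps-\varphi(z')\leqslant[\eps-\varphi(z)][1+1/(2N\eta)]$. If $a_1-z\geqslant2K$, then $|y(z')|\leqslant\frac12$. Otherwise $a_i-z\leqslant4K$ for all $i$, and $|y(z')|\leqslant4KN/(4KN+1)$. In both cases $1-|y(z')|^2\geqslant1/(CN)$. Taking the infimum over $z$ gives
\begin{equation}\label{upper}
V_N(\eps)\leqslant CN\,W_N(\eps)^{N/2}.
\end{equation}

For a lower bound we use the hidden convexity of quadratic problems on a sphere \cite{BT}. The function
\[
\tilde u(x)=u(x)+\tfrac12a_1(1-|x|^2),\qquad x\in\R^N,
\]
is convex, equals $u$ on the sphere, and is affine in $x_1$. Define
\[
U(R,E)=\mathrm{vol}\,\{x\in\R^N\,|\,|x|^2\leqslant R,\ \tilde u(x)\leqslant E\}.
\]
This function is nondecreasing in both arguments. It is also log-concave, because by the Brunn--Minkowski inequality $U^{1/N}$ is concave where it is positive. If a chord of the unit ball parallel to the $x_1$-axis meets $\{\tilde u\leqslant\eps\}$, then one of its endpoints lies in $M_\eps$. Chords have length at most 2, and projection does not increase area, so
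\begin{equation}\label{UV}
U(1,\eps)\leqslant2\,|\S^{N-1}|\,V_N(\eps).
\end{equation}

Let $x_*$ be a ground state and $r_0=\min\{\frac14,\eta/(18K)\}$. On the unit ball, $\tilde u$ has Lipschitz constant at most $3K$. Therefore $|x|^2\leqslant1-r_0$ and $\tilde u\leqslant\eps-\eta/2$ on the ball of radius $r_0$ about $(1-2r_0)x_*$, and
\[
U(1-r_0,\eps-\eta/2)\geqslant r_0^N\,U(1,\eps)>0 .
\]
The concave function $\ln U$ thus has a supporting plane at $(1,\eps)$. Its slopes $\gamma_0,\beta_0\geqslant0$ satisfy $\gamma_0r_0+\beta_0\eta/2\leqslant N\ln(1/r_0)$, so both are at most $CN$. With $\gamma=\gamma_0+1$ and $\beta=\beta_0+1$, Fubini's theorem gives
\begin{align*}
I&:=\int_{\R^N}\d x\,\e^{-\gamma(|x|^2-1)-\beta(\tilde u-\eps)}=\gamma\beta\iint\d R\,\d E\,U(R,E)\,\e^{-\gamma(R-1)-\beta(E-\eps)}\\
&\leqslant\gamma\beta\,U(1,\eps)\iint_{U>0}\d R\,\d E\,\e^{-(R-1)-(E-\eps)}\leqslant CN^2\,U(1,\eps).
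\end{align*}
In the last step we used that $\eps\leqslant3K/2$, and that $U>0$ requires $R>0$ and $E\geqslant-K/2-K\sqrt R$.

On the other hand, $I$ is a Gaussian integral. With $z=a_1-2\gamma/\beta<a_1$,
\[
I=\Big(\frac{2\pi}\beta\Big)^{N/2}P(z)^{-1/2}\,\e^{\beta[\eps-\varphi(z)]}\geqslant\Big(\frac{2\pi\e}N\Big)^{N/2}W_N(\eps)^{N/2},
\]
where the inequality follows by minimizing over $\beta$ at fixed $z$. By Stirling's inequality, $|\S^{N-1}|\leqslant\sqrt{N/\pi}\,(2\pi\e/N)^{N/2}$. Combining this with \eqref{upper} and \eqref{UV}, we arrive at:

\begin{theorem}\label{thm:uniform}
Under the conditions \eqref{hyp}, there is a constant $C=C(K,\eta)$ such that, for all $N\geqslant3$,
\begin{equation}
C^{-1}N^{-5/2}\leqslant\frac{V_N(\eps)}{W_N(\eps)^{N/2}}\leqslant CN .
\end{equation}
\end{theorem}

No assumption on the distribution of the eigenvalues is made, and the estimate remains valid at phase transitions.

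To pass to the thermodynamic limit, consider a sequence of models with a common bound $K$ such that
\begin{equation}\label{conv}
\frac1N\sum_i\delta_{a_i}\to\mu,\qquad\sum_ib_i^2\,\delta_{a_i}\to\chi,\qquad a_1\to a_-,
\end{equation}
where the measures converge weakly. Every sequence with a common bound has such a subsequence. For $z<a_-$ we set
\[
\phi(z)=\frac z2+\frac12\int\frac{\chi(\d a)}{z-a},\qquad D(z)=\exp\int\mu(\d a)\ln(a-z),\qquad g(z)=\int\frac{\mu(\d a)}{a-z}.
\]
Let $\eps_-=\sup\phi$, and let $\bar\eps=\frac12\int a\,\mu(\d a)$ be the limit of the infinite-temperature energy $\langle u\rangle$. We assume $\eps_-<\bar\eps$, since otherwise there is no range of positive temperatures.

Shifting $z$ to the left by $t$ lowers $\varphi$ by at most $t/2$ and increases $P$. So for large $N$, the extrema in \eqref{W} and \eqref{emin} can be restricted to $z\leqslant a_--t$ with an error $O(t)$ that is uniform in $N$. The same holds for their limiting versions. On that half-line, $\varphi-\phi\to0$ and $P^{1/N}/D\to1$ uniformly. Hence $\eps_{\min}\to\eps_-$, and Theorem \ref{thm:uniform} gives
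\begin{equation}\label{s}
s(\eps):=\lim_{N\to\infty}\frac{\ln V_N(\eps)}N=\frac12\ln\inf_{z<a_-}\frac{2\eps-2\phi(z)}{D(z)},\qquad\eps_-<\eps<\bar\eps .
\end{equation}
For specific models, \eqref{s} is equivalent to the known saddle point solutions \cite{BK,Behringer,Kastner}, and the zero-field canonical limit for a general spectrum is that of Guionnet and Ma\"ida \cite{GM}. We will see that $s$ is strictly increasing, so it is also the entropy of any shell $(\eps-\delta,\eps]$ of fixed width.

Let $z_c=\sup\{z<a_-\,|\,\phi'(z)>0\}$. As before, only $z<z_c$ matters in \eqref{s}. There we define
\[
T(z)=\frac{2\phi'(z)}{g(z)},\qquad E(z)=\phi(z)+\frac{T(z)}2 .
\]
Using $D'/D=-g$, one finds
\begin{equation}\label{deriv}
\frac{\d}{\d z}\ln\frac{\eps-\phi}{D}=g\,\frac{\eps-E}{\eps-\phi},\qquad E'=\frac{\phi''}{g}-\phi'\,\frac{g'-g^2}{g^2}.
\end{equation}
We have $\phi''\leqslant0$, with equality only if $\chi=0$. By the Cauchy--Schwarz inequality, $g'\geqslant g^2$, with equality only if $\mu$ is a point mass. The function $T$ decreases strictly from $\infty$ to a limit $T_c\geqslant0$ at $z_c$. Moreover, $g(z)^{-1}=-z+2\bar\eps+O(1/z)$ as $z\to-\infty$, so that $E\to\bar\eps$. Two cases remain.

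If $\chi\neq0$ or $\mu$ is not a point mass, then $E'<0$, and $E$ decreases from $\bar\eps$ to $\eps_c=\eps_-+T_c/2$. For $\eps_c<\eps<\bar\eps$, the infimum in \eqref{s} is attained at the unique solution of $E(z)=\eps$. There $s$ is real-analytic, with $s'(\eps)=1/T(z)$. For $\eps_-<\eps\leqslant\eps_c$, the infimum is approached as $z\uparrow z_c$, and $s(\eps)=\frac12\ln(\eps-\eps_-)+\mathrm{const}$. The slopes match at $\eps_c$.

If $\chi=0$ and $\mu$ is a point mass, then $\phi(z)=z/2$ and $D(z)=2\bar\eps-z$. The infimum is approached as $z\uparrow a_-=2\eps_-$, and
\begin{equation}\label{mf}
s(\eps)=\frac12\ln\frac{\eps-\eps_-}{\bar\eps-\eps_-}.
\end{equation}

As in \cite{KS,EHT}, we call the ensembles equivalent when the relation $\beta=s'(\eps)$ matches energies and inverse temperatures one-to-one. The two cases then give:

\begin{theorem}\label{thm:ens}
In the limit \eqref{conv}, the entropy is strictly concave on $(\eps_-,\bar\eps)$ and has at most one nonanalytic point there. If $\chi\neq0$ or $\mu$ is not a point mass, then $s'$ maps $(\eps_-,\bar\eps)$ bijectively onto $(0,\infty)$, and the ensembles are equivalent at all positive temperatures. Otherwise $s$ is given by \eqref{mf}, and equivalence is only partial: all $\beta\leqslant1/[2(\bar\eps-\eps_-)]$ correspond to the single energy $\bar\eps$.
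\end{theorem}

Up to an affine change of the energy, \eqref{mf} is the zero-field entropy of Ref.\ \cite{KS}. Its partial equivalence is therefore removed by any limiting field, and by any spreading of the bulk of the spectrum. Negative temperatures are covered by applying the same results to $-H$.

\section{Summary and conclusions}

The microcanonical spherical model is exactly solvable at finite $N$ without the mean-field assumption. For arbitrary couplings and fields, the average of the power $-N/2$ of the shifted energy is the algebraic function \eqref{F}, and the density of states is the single integral \eqref{solution}.

The density of states is nonanalytic exactly at the stationary values of the energy, of which there are at most $2N$. The exponent of each singularity is fixed by $N$ and two integers: the multiplicity $m$ of the Lagrange multiplier as an eigenvalue, and the order $k\leqslant3$ with which it solves $\varphi(z)=\eps_0$. Every topology change produces a singularity. The singularities with $k=3$ are exactly those across which the sets $M_\eps$ keep their topology.

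For bounded couplings and fields, the volume entropy density equals $\frac12\ln W_N$ up to $O(N^{-1}\ln N)$ at any fixed distance from the ground state energy. However many nonanalyticities the finite systems have, the limiting entropy has at most one at positive temperature. The ensembles are equivalent unless this entropy is that of the zero-field mean-field model.

\end{document}
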